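\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mul}{\mathrm{mul}}

\begin{document}

\title[Essential spheres and tori]{Essential spheres and tori in twisted
face-pairing 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twisted face-pairing construction of Cannon, Floyd and Parry turns any
orientation-reversing face-pairing of a faceted 3-ball into a closed
3-manifold. Its authors observed that the manifolds which arise from regular
faceted 3-balls appear to be irreducible.

We prove that they are irreducible and that none of them is the 3-sphere, and we
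read the prime decomposition of every twisted face-pairing manifold from its
model face-pairing. We show that incompressible tori are also visible in the
model, apart from exceptions governed by affine Dynkin diagrams. It follows that
every face-pairing of a convex polyhedron other than the tetrahedron gives a
hyperbolic manifold when the multipliers have a common factor greater than 1. The
theorems on spheres and tori hold more generally for 3-manifolds doubled by a
positive multitwist. They extend the branched cover form of Menasco's theorem
that prime alternating diagrams represent prime links.
\end{abstract}

\subjclass[2020]{57K30, 57K32, 57K20}
\keywords{face-pairings, prime decomposition, Dehn twists, incompressible tori}
\maketitle

\section{Introduction}\label{sec:intro}

The twisted face-pairing construction of Cannon, Floyd and Parry \cite{intro},
\cite{twisted} takes as input a faceted 3-ball $P$, an orientation-reversing
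face-pairing $\epsilon$ on $P$, and a positive integer, called a multiplier, for
each edge cycle of $\epsilon$. One subdivides the edges as the multipliers
dictate and rotates every face by one subedge before gluing. The quotient
$P/\epsilon$ may be singular, but the twisted quotient $M=M(\epsilon,\mul)$ is
always a closed orientable 3-manifold. The construction itself says little about
what kind of manifold has been built.

In \cite{heegaard} the same authors found a Heegaard diagram for $M$. The model
face-pairing determines a handlebody $H$ and a system $\beta$ of disjoint curves
in $\partial H$, one for each edge cycle. The manifold $M$ consists of two copies
of $H$ glued by powers of Dehn twists along $\beta$, all in the same direction.
They gave reducible examples in which $P$ is not a regular CW complex, and they
remarked that the manifolds coming from regular faceted 3-balls all seem to be
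irreducible. For the special class of ample faceted 3-balls they had shown in
\cite{ample} that $\pi_1(M)$ is Gromov hyperbolic with a 2-sphere at infinity.

In this paper we locate the essential spheres and tori of $M$ in the model, with
no lower bound on the multipliers. Theorem~\ref{thm:regular} confirms the remark
of \cite{heegaard}: \emph{if $P$ is regular, then $M$ is irreducible and is not
$S^3$.} For arbitrary $P$, Theorem~\ref{thm:prime} obtains the prime
decomposition of $M$ by cutting $H$ along disks which miss $\beta$. In particular
it determines exactly which twisted face-pairings give $S^3$.

A small example shows what to expect of tori. Let $P$ be the tetrahedron $ABCD$,
and let $\epsilon$ fold one pair of faces along $AB$ and the other along $CD$.
Then $H$ is the product of a once-holed torus with an interval. The curves of the
edge cycles $\{AB\}$ and $\{CD\}$ lie in the top and the bottom of this product,
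and their projections meet once. If these edge cycles have multipliers 1 and $m$
and the remaining one has multiplier 1, then $M$ is $m$-surgery on the figure
eight knot \cite[Example 7.2]{heegaard}. This manifold is Seifert fibered for
$m\le3$, toroidal for $m=4$ and hyperbolic for $m\ge5$. The toroidal case is the
one in which the matrix
$\left(\begin{smallmatrix}2&-m\\-1&2\end{smallmatrix}\right)$ is an affine Cartan
matrix.

Theorem~\ref{thm:torus} says that this is the only way in which a torus can hide.
Suppose that $\beta$ meets every essential disk in $H$. Then every incompressible
torus in $M$ is made of annuli in the two handlebodies whose boundaries miss
$\beta$, unless $H$ contains an $I$-bundle in which the curves of $\beta$ form an
affine Dynkin diagram. When $P$ is a convex polyhedron there are no such annuli,
and geometrization applies. Theorem~\ref{thm:hyperbolic} states that \emph{if $P$
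is a convex polyhedron other than the tetrahedron and the multipliers have a
common factor greater than 1, then $M$ is hyperbolic for every face-pairing.} The
conclusion can fail for the tetrahedron, and it fails for infinitely many convex
polyhedra when all multipliers are 1.

We work with an arbitrary compact irreducible 3-manifold $X$ in place of $H$. The
proofs rest on one observation. Suppose that a surface $Q\subseteq M$ meets one
copy of $X$ in a disk. Place the mirror image of this disk in the other copy and
intersect it with $Q$. Because all the twists have the same direction,
\emph{every} outermost arc of intersection guides an isotopy which removes two
points of $Q\cap\beta$. So $\partial X$, although it may be highly compressible,
cuts no disks from a surface in minimal position. The results are false if the
twists may have both directions, as in the bitwist construction \cite{bitwist}.

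We now describe the closest earlier work. Casson and Gordon showed that
sufficiently many twists along a suitable single curve produce strongly
irreducible Heegaard splittings; see the appendix of \cite{MS} and, for doubles
of handlebodies, \cite{MSS}. The criteria of \cite{Y} and \cite{KT} need fewer
twists but ask more of the curves. Such methods cannot give our results, since
our splittings are often stabilized even when $P$ is regular. When $\beta$ is a
single curve, Theorems~\ref{thm:irreducible} and \ref{thm:sphere} also follow
from the theorems of Gordon and Luecke on surgery on knots \cite{GL1},
\cite{GL2}, because opposite twists give homeomorphic manifolds. Those theorems
do not apply to links. Branched double covers of alternating links are among our
manifolds, and for them irreducibility corresponds to Menasco's theorem
\cite{Me}; see Example~\ref{ex:alternating}. Our recognition of $S^3$ uses
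Gabai's thin position \cite{Ga}. Dynkin diagrams enter as they do in Thurston's
construction of surface homeomorphisms from two multitwists \cite{Th}, as
analyzed by Leininger \cite{Le}.

One question is left open. For convex polyhedra and arbitrary multipliers,
Theorem~\ref{thm:convex} leaves the alternative that $M$ is a Seifert fibered
manifold with no incompressible torus. Finite Dynkin diagrams give such
manifolds, and we do not know whether anything else does.

\section{Twisted doubles}\label{sec:doubles}

\subsection{Definition}\label{sec:definition}

Throughout the paper $X$ is a compact, connected, oriented, irreducible
3-manifold which is not a ball and whose boundary $S$ is nonempty. We fix a union
$\beta=\beta_1\cup\dots\cup\beta_n$ of disjoint simple closed curves in $S$ and
positive integers $m_1,\dots,m_n$, the \emph{multipliers}. Choose disjoint
annular neighborhoods $N_i$ of the curves $\beta_i$, and let $N$ be their union.
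Give $N_i$ orientation-preserving coordinates $(\theta,y)\in\bR/\bZ\times[0,1]$
in which $\beta_i$ is the circle $y=1/2$. Define $\tau\colon S\to S$ to be the
identity outside $N$ and
\[
\tau(\theta,y)=(\theta+m_iy,\,y)\quad\text{on }N_i .
\]
Let $X'$ be a second copy of $X$. The \emph{twisted double} $M$ of $(X,\beta)$ is
obtained by gluing each $x\in\partial X$ to $\tau(x)\in\partial X'$. We regard
$S$ as a surface in $M$ and $\beta$ as a link in $M$. Interchanging $X$ and $X'$
replaces $\tau$ by $\tau^{-1}$. So whatever we prove for one side also holds for
the other, with left and right interchanged.

We say that $\beta$ is \emph{disk-busting} if every simple closed curve in
$S\setminus\beta$ which bounds a disk in $X$ bounds a disk in $S\setminus\beta$.
Then no $\beta_i$ bounds a disk in $X$. Indeed, the parallel curves on both sides
of it would bound disks in $S\setminus\beta$, and $S$ would contain a sphere. We
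say that $(X,\beta)$ is \emph{acylindrical} if every properly embedded
incompressible annulus with boundary in $S\setminus\beta$ is boundary parallel in
$X$. The \emph{standard pair} consists of a solid torus and one longitude. Its
twisted double is the lens space $L(m_1,1)$.

\begin{lemma}\label{lem:once}
If $\beta$ is disk-busting and some properly embedded disk in $X$ meets $\beta$
transversely in one point, then $(X,\beta)$ is the standard pair.
\end{lemma}

\begin{proof}
Suppose that the disk meets $\beta_i$. A regular neighborhood of their union is a
solid torus with longitude $\beta_i$, and its frontier is a disk which misses
$\beta$. The boundary of this disk bounds a disk in $S\setminus\beta$, and the
two disks together bound a ball.
\end{proof}

We will need the homology of $M$ when $S$ is connected and $H_1(S)\to H_1(X)$ is
onto. Let $\Lambda$ be the kernel of this map. The intersection form of $S$
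identifies $H_1(X)$ with the dual of $\Lambda$, and
$H_1(M)=H_1(S)/(\Lambda+\tau^{-1}\Lambda)$. Hence $H_1(M)$ is presented by the
positive semidefinite form
\begin{equation}\label{eq:form}
(u,v)\longmapsto\sum_j m_j\,(u\cdot\beta_j)(v\cdot\beta_j)
\end{equation}
on $\Lambda$. This remains true if some multipliers are 0.

\subsection{The pair of a model face-pairing}\label{sec:pair}

Let $P$ be a faceted 3-ball with $2g$ faces, in the general sense of
\cite[Section 2]{heegaard}, and let $\epsilon$ be an orientation-reversing
face-pairing on $P$. Choose a disk $d_f$ in the interior of each face $f$, and
glue these disks in pairs as $\epsilon$ prescribes. The result is a handlebody
$H$ of genus $g$. The disks become meridian disks, whose boundaries form a system
of curves $\alpha$. For each edge of $P$ draw an arc across it which joins the
disks on its two sides. These arcs close up to a system $\beta$ with one curve
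for each edge cycle.

Cutting $S=\partial H$ along $\alpha\cup\beta$ leaves one disk for each vertex
$v$ of $P$, the \emph{region} of $v$. Its sides in $\alpha$ correspond to the
corners of faces at $v$.

The surface $S$ with the curves $\alpha$ and $\beta$ is the edge pairing surface
of $\epsilon$ with its vertical and diagonal meridian curves. Theorem 6.1.1 of
\cite{heegaard}, together with the last paragraph of the proof of Theorem 6.2.2
there, states that $(S;\alpha;\tau\alpha)$ is a Heegaard diagram for
$M(\epsilon,\mul)$, where $m_i$ is the multiplier of the $i$-th edge cycle. In
other words, \emph{$M(\epsilon,\mul)$ is the twisted double of $(H,\beta)$.}

We call $P$ \emph{convex} if it is cellularly homeomorphic to a convex
polyhedron. The face-pairing need not be by isometries.

\begin{lemma}\label{lem:model}
If $P$ is regular, then $\beta$ is disk-busting and $(H,\beta)$ is not the
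standard pair. If $P$ is convex, then moreover $(H,\beta)$ is acylindrical.
\end{lemma}

\begin{proof}
Suppose that $P$ is regular, so that each face has at most one corner at each
vertex. Let $c$ be a system of curves in $S\setminus\beta$, isotoped there to
meet $\alpha$ minimally. No arc of $c\setminus\alpha$ has both ends on the same
disk $d_f$. For such an arc would have both ends on one side of a region, and an
innermost one could be pushed across that side.

Now let $c$ bound a disk. An outermost arc in which this disk meets the meridian
disks would produce an arc of the forbidden kind. So $c$ lies in a region and
bounds a disk there. Thus $\beta$ is disk-busting. If $g=1$, then the two faces
of $P$ share a boundary with at least two edges. Each curve of $\beta$ crosses
$\alpha$ always in the same direction, so $\beta$ is not a single longitude.

Suppose that $P$ is convex, and let $A$ be an incompressible annulus with
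boundary in $S\setminus\beta$. Put $\partial A$ in minimal position as above, and
remove all circles in which $A$ meets the meridian disks. Both curves of
$\partial A$ meet $\alpha$, and no arc of intersection is inessential in $A$. So
$A$ is cut into rectangles. Each has two sides in disks $d_f$ and $d_{f'}$ with
$f\ne f'$, and two sides in the regions of vertices $v,w\in f\cap f'$.

If $v=w$ for some rectangle, then its side in $d_f$ cuts off a disk missing
$\beta$. An outermost such disk is a boundary compression of $A$. It turns $A$
into a disk with boundary in $S\setminus\beta$. That disk is boundary parallel,
and hence so is $A$. If $v\ne w$ for every rectangle, then $f\cap f'$ is the edge
$vw$, and the rectangle cuts off a neighborhood of the arc of $\beta$ crossing
this edge. Since faces have at least three edges, a side in $d_f$ cuts off a
single point of $\beta$ on only one of its sides. So the innermost such
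neighborhoods fit together along a curve of $\beta$, and again $A$ is boundary
parallel.
\end{proof}

\section{Mirror disks}\label{sec:mirror}

This section contains the step at which the common direction of the twists is
used.

\subsection{Gaps}\label{sec:gaps}

Let $c$ be a union of disjoint simple closed curves in $S$ which meets $N$ in
vertical arcs $\{\theta\}\times[0,1]$, and let $k_i=|c\cap\beta_i|$. Outside $N$
the system $\tau c$ agrees with $c$. Inside $N_i$ it consists of $k_i$ arcs,
which we call \emph{spirals}. Each spiral crosses $\beta$ once, at its
\emph{center}.

Choose some components of $c$, orient them arbitrarily, and push each a small
distance $\eta$ to its left. We call the result $c'$ a \emph{parallel copy}. The
points of $c'\cap\tau c$ are \emph{feet}, and the arcs of $c'$ between
consecutive feet are \emph{gaps}.

\begin{lemma}\label{lem:gaps}
\begin{enumerate}
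\item[i)] Every gap is isotopic to an arc of $\beta$ between consecutive centers,
through arcs which meet $\tau c$ exactly in their endpoints.
\item[ii)] Suppose that $c'$ is a copy of all of $c$. Then every arc of $\tau c$
between consecutive feet is isotopic to an arc of $\beta$ between consecutive
points of $c'$, through arcs which meet $c'$ exactly in their endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one passage of a chosen curve through $N_i$, at $\theta=\theta_0$. The
rotation $(\theta,y)\mapsto(-\theta,1-y)$ commutes with $\tau$, so we may assume
that the passage is upward. Then $c'$ runs along $\theta=\theta_0-\eta$. It meets
the spiral which starts at $(\theta_j,0)$ when
\[
m_iy\equiv\theta_0-\eta-\theta_j\pmod 1 .
\]
So $c'$ enters $N_i$ just to the left of its own spiral and crosses the spirals
$k_im_i$ times, in cyclic order. The first crossing is with the left-hand
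neighbor of its own spiral. The last crossing is with its own spiral, at
$m_iy=m_i-\eta$, and it returns $c'$ to the left of that spiral. We call this
last foot \emph{special}. For small $\eta$ it is also the last foot on its
spiral.

The spirals cut $N_i$ into strips, each of which is crossed by one arc of
$\beta_i$. A gap which does not begin at a special foot crosses one of these
strips from side to side, and so is isotopic to that arc. A gap which begins at a
special foot runs alongside $\tau c$ until it next enters $N$. It then runs in
the strip to the left of its own spiral and ends on the far side of that strip.
Slide its initial point forward along $\tau c$ into the strip. Now this gap also
crosses a strip from side to side. This gives i).

For ii) use the strips between the vertical arcs of $c'$. An arc of $\tau c$
between consecutive feet either crosses such a strip, or begins at a special
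foot, runs alongside $c'$ until it next enters $N$, and then crosses such a
strip.
\end{proof}

We record how the endpoints move in i). Each foot slides along its spiral to the
center, with one exception: a special foot which is the initial point of the gap
slides forward to the next center. Since a special foot is the last foot on its
spiral, we have the following.
\begin{equation}\label{eq:order}
\parbox{0.82\textwidth}{If gaps which share no foot are slid simultaneously, then
their endpoints need not meet, except on arrival at a common center.}
\end{equation}

\subsection{Bridge disks}\label{sec:bridge}

Let $Q$ be a two-sided surface in $M$ which is transverse to $S$ and to $\beta$.
We may assume that $c=Q\cap S$, viewed in $\partial X$, meets $N$ in vertical
arcs. Set $Q_+=Q\cap X$ and $Q_-=Q\cap X'$. Since $X'$ is a copy of $X$, we can
view both surfaces in either copy. Then $\partial Q_+=c$ and
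$\partial Q_-=\tau c$.

A \emph{bridge disk} for $Q$ is a disk $\Delta$ in $X$ or in $X'$ with
$\partial\Delta=a\cup b$, where $a$ is an arc in $Q$ and $b=\Delta\cap S$ is an
arc of $\beta$ between consecutive points of $Q\cap\beta$. We allow the interior
of $\Delta$ to meet $Q$ transversely in circles. If there are no such circles,
then pushing $Q$ across $\Delta$ reduces $|Q\cap\beta|$ by 2.

We call a component $c_0$ of $c$ an \emph{$X$-meridian} if it meets $\beta$ and
bounds a disk in $X$. A parallel copy of $c_0$ then also bounds a disk $D$ in
$X$. Regard $D$ as lying in $X'$, and make it transverse to $Q_-$. We call $D$ a
\emph{mirror disk} for $c_0$.

The endpoints of the arcs of $D\cap Q_-$ are the feet, so there is at least one
arc. Hence these arcs cut off at least two outermost subdisks of $D$, each of
which meets $\partial D$ in a single gap. Extend the isotopy of
Lemma~\ref{lem:gaps} over a collar of $S$. It carries each outermost subdisk to a
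bridge disk in $X'$, which we say is \emph{derived} from $D$. (The two ends of
$b$ are distinct, because $Q$ is two-sided and $b$ meets the same side of $Q$ at
both ends.) In the same way, $X'$-meridians have mirror disks and derived bridge
disks in $X$.

\subsection{Minimal surfaces}\label{sec:minimal}

Suppose that $\beta$ is disk-busting. Let $\cQ$ be one of the following classes
of surfaces in $M$.
\begin{enumerate}
\item[(a)] The spheres which do not bound balls.
\item[(b)] The disks bounded by a fixed curve $K\subseteq S\setminus N$ which is
parallel to a component of $\beta$, and in which a collar of $K$ meets $S$ only
in $K$.
\item[(c)] The tori isotopic to a fixed incompressible torus, when $M$ is
irreducible.
\end{enumerate}
In each case, surgery on $Q\in\cQ$ along a disk produces two surfaces, at least
one of which is in $\cQ$. Among the members of $\cQ$ transverse to $S$ and
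$\beta$ (away from $K$), we call $Q$ \emph{minimal} if it lexicographically
minimizes $(|Q\cap\beta|,|Q\cap S|)$. Here $|\cdot|$ counts components.

\begin{prop}\label{prop:minimal}
A minimal surface $Q$ has no bridge disk, and no circle in which $S$ meets the
interior of $Q$ bounds a disk in $Q$.
\end{prop}

\begin{proof}
First, no circle of $Q\cap S$ bounds a disk in $S\setminus\beta$. Otherwise
surgery along an innermost such disk would reduce $|Q\cap S|$ without increasing
$|Q\cap\beta|$.

Second, suppose that we do surgery on $Q$ along a disk which misses $S$. By
minimality the surface which we discard misses $S$. So the surface which we keep
is minimal and agrees with $Q$ near $S$. Given a bridge disk $\Delta$, we can use
such surgeries to remove the circles of $\Delta\cap Q$, innermost first. The arc
$a$ survives because it meets $S$. We can then reduce $|Q\cap\beta|$, which is
impossible. So $Q$ has no bridge disk.

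Finally, suppose that a circle of $Q\cap S$ other than $K$ bounds a disk in $Q$.
An innermost one bounds a disk in $X$ or in $X'$. By the first paragraph, and
since $\beta$ is disk-busting, it meets $\beta$. So it is a meridian, and a
bridge disk can be derived from its mirror disk. (In case (b) the curve $K$
misses $N$, so it contains no feet and plays no part.) This contradicts the
second paragraph.
\end{proof}

\section{Prime decompositions}\label{sec:prime}

\subsection{Irreducibility}\label{sec:irreducibility}

\begin{thm}\label{thm:irreducible}
If $\beta$ is disk-busting, then the twisted double $M$ is irreducible for every
choice of multipliers.
\end{thm}

\begin{proof}
Otherwise class (a) has a minimal member. By Proposition~\ref{prop:minimal} it
misses $S$. So it lies in $X$ or in $X'$, where it bounds a ball.
\end{proof}

\subsection{Unknotted components}\label{sec:unknotted}

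We next ask when $M$ is the 3-sphere. Thin position for a link gives little
information about its unknotted components, so we treat these first.

\begin{lemma}\label{lem:unknot}
Suppose that $\beta$ is disk-busting, that $M=S^3$ and that some $\beta_i$ is
unknotted in $M$. Then $(X,\beta)$ is the standard pair.
\end{lemma}

\begin{proof}
Since $M=S^3$, the surface $S$ is connected and $H_1(S)\to H_1(X)$ is onto. Let
$M_x$ be the twisted double obtained by changing $m_i$ to $x\ge0$. By the
Cauchy--Binet formula, the determinant of \eqref{eq:form} for $M_x$ is
$d_0+xd_1$, where $d_0$ and $d_1$ are nonnegative integers. Let $r$ be the
framing which $S$ induces on $\beta_i\subseteq S^3$. The manifold $M_x$ is
obtained by surgery on $\beta_i$, with coefficient $\pm1/(x-m_i)$ relative to
this framing. So the same determinant is $|1\pm(x-m_i)r|$. It follows that
$d_1=|r|$ and $d_0+m_id_1=1$. Hence either $r=0$, or $m_i=1$ and $d_0=0$.

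Suppose that $r=0$. Then a curve $K$ parallel to $\beta_i$ bounds a disk of class
(b). By Proposition~\ref{prop:minimal} a minimal such disk lies in $X$ or in
$X'$. This is impossible because $\beta$ is disk-busting.

So $m_i=1$ and $d_0=0$. Then $M_0$ has infinite first homology, so it is
0-surgery on the unknot $\beta_i$. Therefore $M_0$ contains a sphere which meets
the curve $\beta_i\subseteq S$ in one point. Now $M_0$ is the twisted double of
$(X,\beta^0)$, where $\beta^0=\beta\setminus\beta_i$. Among spheres meeting
$\beta_i$ once, choose $Q$ to minimize $(|Q\cap\beta^0|,|Q\cap S|)$.

Surgery along a disk missing $\beta$ produces another sphere which meets
$\beta_i$ once. Also, a bridge disk for an arc of $\beta^0$ meets $S$ only in
that arc, and so it misses $\beta_i$. Hence the first two paragraphs of the proof
of Proposition~\ref{prop:minimal} apply: no circle of $Q\cap S$ bounds a disk in
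$S\setminus\beta$, and there is no bridge disk for $\beta^0$. Let $R$ be an
innermost disk cut from $Q$ by $S$. Then $\partial R$ meets $\beta$, because
$\beta$ is disk-busting. It misses $\beta^0$, because otherwise a mirror disk
would yield a bridge disk. So $R$ meets $\beta$ exactly once, and
Lemma~\ref{lem:once} applies.
\end{proof}

\subsection{The 3-sphere}\label{sec:sphere}

\begin{thm}\label{thm:sphere}
If $\beta$ is disk-busting and the twisted double $M$ is $S^3$, then $(X,\beta)$
is the standard pair and its multiplier is 1.
\end{thm}

\begin{proof}
Suppose that $M=S^3$ and that $(X,\beta)$ is not the standard pair. Then $\beta$
is nonempty, since $S^3$ contains no incompressible surface. By
Lemma~\ref{lem:unknot} no component of $\beta$ is unknotted.

Put $\beta$ in thin position \cite{Ga} for the standard height function $h$ on
$S^3$, with level spheres $Q_t$. That is, minimize the width, which is the sum of
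the numbers $|\beta\cap Q_t|$ over one level between each two consecutive
critical values of $h|_\beta$. Choose consecutive critical values of $h|_\beta$,
the lower a minimum and the upper a maximum. Perturb $S$, keeping $\beta$ fixed,
so that $h|_S$ is a Morse function with distinct critical values and no critical
point on $\beta$. We call $t$ \emph{regular} if it is a regular value of $h|_S$.
A bridge disk for $Q_t$ has \emph{type} upper or lower according as its arc $b$
lies above or below $Q_t$.

Choose a regular level $t_1$ just below the maximum. The arc of $\beta$ which
contains the maximum and an arc of $Q_{t_1}\cap S$ bound a small disk in $S$.
Pushing this disk to either side shows that $Q_{t_1}$ has upper bridge disks in
both $X$ and $X'$. Likewise there is a regular level $t_0$ just above the minimum
such that $Q_{t_0}$ has lower bridge disks in both $X$ and $X'$. We choose $N$
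and its coordinates so that $Q_t\cap N$ consists of vertical arcs for all
$t\in[t_0,t_1]$. We now prove three statements about these levels.

\medskip
\emph{(1) An upper and a lower bridge disk for $Q_t$ cannot be disjoint or meet
only in points of $\beta$. In particular, a bridge disk in $X$ and a bridge disk
in $X'$ have the same type.}

This is Gabai's thinning move. Push the two arcs of $\beta$ across the disks into
$Q_t$. This is an isotopy of $\beta$ whether or not the interiors of the disks
meet $Q_t$. If the arcs share both endpoints, then a component of $\beta$ now
lies in $Q_t$ and is unknotted, which is not so. Otherwise give the first arc a
single maximum just above $Q_t$ and the second a single minimum just below it.
The width is now at most what it was originally. We can lower this maximum past
this minimum, or cancel them if the arcs share an endpoint. Either move decreases
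the width, which is impossible.

\medskip
\emph{(2) If $t$ is regular, then $Q_t$ has a derived bridge disk, and all of its
derived bridge disks have the same type.}

Let $G$ be the union of the components of $Q_t\cap S$ which meet $\beta$. Suppose
that $R\subseteq Q_t$ is a disk with $R\cap G=\partial R$. The other circles of
$R\cap S$ miss $\beta$. One which is innermost in $R$ bounds a disk in
$S\setminus\beta$, and this disk misses $\partial R$. So surgeries on $R$ remove
these circles. Thus $\partial R$ is a meridian for the side of $S$ which contains
a collar of $\partial R$ in $R$. If $G$ is connected, then it is both an
$X$-meridian and an $X'$-meridian. If not, then it contains at least two
meridians.

If meridians of both kinds occur, then there are derived disks in both $X$ and
$X'$, and (2) follows from (1). So assume that there are at least two meridians
and that all are $X$-meridians.

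First let $D_1$ and $D_2$ be disjoint mirror disks for distinct meridians. Each
has at least four feet, since each meridian meets $\beta$ at least twice by
Lemma~\ref{lem:once} and each $k_i$ is even. So distinct outermost subdisks of
$D_1\cup D_2$ share no foot and are disjoint. Suppose that one of them gives an
upper bridge disk and another gives a lower one. The two sliding isotopies take
place in a collar of $S$, on opposite sides of $Q_t$. By \eqref{eq:order} they
can be performed so that the resulting bridge disks meet at most in common
endpoints on $\beta$. This contradicts (1). So all disks derived from $D_1$ and
$D_2$ have the same type. In particular every mirror disk has a well-defined
type, because it is disjoint from some mirror disk for another meridian.

Now let $D_1$ and $D_2$ be any mirror disks for distinct meridians. Choose a
mirror disk $D_1^*$ which has the same boundary as $D_1$ and is disjoint from
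$D_2$. Since $X'$ is irreducible, an ambient isotopy of $X'$ fixing the boundary
carries $D_1^*$ to $D_1$. Apply it to $D_1^*\cup D_2$, and perturb it so that at
each moment at least one of the two disks is transverse to $Q_t$. The type of a
transverse disk is locally constant, and the two types agree when both disks are
transverse. So $D_1$ has the same type as the original disks $D_1^*$ and $D_2$.
Two mirror disks for one meridian can be compared with a mirror disk for another.
This gives (2). We call the common type the \emph{type of $t$}.

\medskip
\emph{(3) All regular levels in $[t_0,t_1]$ have the same type.}

The type is locally constant on regular levels, because transversality is an open
condition. Let $t^*$ be a critical level, with critical point
$z\in S\setminus N$. Let $G$ be the union of the components of $Q_{t^*}\cap S$
which meet $\beta$. Each of them is a circle or a figure eight, and at most one
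is a figure eight.

Suppose that $G$ contains a component which is a circle. Then some such component
bounds a disk in $Q_{t^*}$ whose interior misses $G$. It continues to a meridian
of a fixed kind at all nearby regular levels. Choose a mirror disk for it which
misses $z$ and is transverse to $Q_{t^*}$. The arcs in which this disk meets
$Q_t$ vary by isotopy for $t$ near $t^*$. So the type does not change at $t^*$.

Otherwise $G$ is a figure eight. At a nearby level $t'$ on one side of $t^*$ it
becomes two circles, and at a nearby level $t''$ on the other side it becomes one
circle. Choose a lobe of $G$ which meets $\beta$. The corresponding circle at
level $t'$ is a meridian, say an $X$-meridian. The lobe has a corner at $z$.
Push it off in $S$ toward the inside of this corner, and choose a disk $D$ in
$X'$ bounded by the resulting curve, missing $z$ and transverse to $Q_{t^*}$. For
$t'$ close to $t^*$ this is a mirror disk at level $t'$.

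Only one gap of $\partial D$ runs past $z$, while $D$ has at least two outermost
subdisks. So some bridge disk derived from $D$ is constructed away from $z$. It
persists as a bridge disk in $X'$, of constant type, at all levels near $t^*$,
and in particular at $t''$. At level $t''$ only one circle meets $\beta$. As in
(2) this circle is an $X'$-meridian, so there is a derived bridge disk in $X$. By
(1) these two bridge disks have the same type. Hence $t'$ and $t''$ have the same
type, and (3) follows.

\medskip
By (1) and the choice of $t_0$ and $t_1$, the type of $t_0$ is lower and the type
of $t_1$ is upper. This contradicts (3). So $(X,\beta)$ is the standard pair.
Then $M=L(m_1,1)$, and $m_1=1$.
\end{proof}

\subsection{Prime decompositions of twisted face-pairing manifolds}
\label{sec:decomposition}

Lemma~\ref{lem:model} and Theorems~\ref{thm:irreducible} and \ref{thm:sphere}
give the following at once.

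\begin{thm}\label{thm:regular}
Every twisted face-pairing manifold which arises from a regular faceted 3-ball is
irreducible and is not homeomorphic to $S^3$.
\end{thm}

For a general model face-pairing we simplify $(H,\beta)$ as follows. Delete every
component of $\beta$ which bounds a disk in $H$. Then cut along essential disks
which miss $\beta$ for as long as possible, and let $s$ be the number of cuts
which are nonseparating when they are made. Finally discard all balls, and all
standard pairs with multiplier 1. Let $M_1,\dots,M_r$ be the twisted doubles of
the remaining pairs.

\begin{thm}\label{thm:prime}
Each $M_j$ is irreducible and is not $S^3$, and the prime decomposition of
$M(\epsilon,\mul)$ is
\[
M_1\,\#\cdots\#\,M_r\,\#\,s(S^2\times S^1).
\]
In particular $M(\epsilon,\mul)$ is $S^3$ if and only if $r=s=0$.
\end{thm}

\begin{proof}
A Dehn twist along the boundary of a disk extends over $H$, so the deletions do
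not change the manifold. A disk which misses $\beta$ doubles to a sphere. So a
cut either expresses a twisted double as the connected sum of the twisted doubles
of the pieces or splits off $S^2\times S^1$. The discarded pieces contribute
copies of $S^3$. In each remaining pair no curve of $\beta$ bounds a disk and no
essential disk misses $\beta$, so $\beta$ is disk-busting.
Theorems~\ref{thm:irreducible} and \ref{thm:sphere} now apply.
\end{proof}

\section{Incompressible tori}\label{sec:tori}

\subsection{Affine blocks}\label{sec:blocks}

A \emph{block} in $(X,\beta)$ is a connected $I$-bundle $Y\subseteq X$ over a
compact surface such that $F=Y\cap S$ is the associated $\partial I$-bundle, and
such that the curves of $\partial F$ are essential in $S$ and miss $\beta$. Let
$\iota\colon F\to F$ interchange the ends of each fiber. This involution reverses
orientation. Let $J$ be the set of indices $j$ with $\beta_j\subseteq F$, and for
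$i,j\in J$ let $\Omega_{ij}$ be the geometric intersection number of $\beta_i$
and $\iota\beta_j$. The matrix $\Omega$ is symmetric.

We call the block \emph{affine} if $J$ is nonempty, the curves $\beta_j$ and
$\iota\beta_j$ with $j\in J$ fill $F$, and there are positive numbers $k_j$ such
that
\begin{equation}\label{eq:affine}
\sum_{j\in J}\Omega_{ij}\,m_jk_j=2k_i\qquad\text{for every }i\in J.
\end{equation}
This condition forces the matrix $(\sqrt{m_im_j}\,\Omega_{ij})$ to have spectral
radius 2. For example, suppose that $Y$ is a product and that all multipliers are
1. Then $\Omega$ is the adjacency matrix of a connected bipartite graph of
spectral radius 2. These graphs are the affine Dynkin diagrams
$\widetilde A_{2l-1}$, $\widetilde D_l$, $\widetilde E_6$, $\widetilde E_7$ and
$\widetilde E_8$; see \cite{Le}.

\subsection{Tori in twisted doubles}\label{sec:torus}

\begin{thm}\label{thm:torus}
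Suppose that $\beta$ is disk-busting and that $(X,\beta)$ contains no affine
block. Then every incompressible torus in $M$ can be isotoped to miss $\beta$,
and so that it either misses $S$ or is cut by $S$ into incompressible annuli none
of which is boundary parallel.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:irreducible} we may use class (c). Let $Q$ be minimal in the
given isotopy class, and suppose that it meets $S$. By
Proposition~\ref{prop:minimal} the curves of $c=Q\cap S$ are essential in $Q$. So
they are essential in $S$, and $Q_+$ and $Q_-$ consist of incompressible annuli.

Suppose that $Q$ misses $\beta$. If one of these annuli were boundary parallel,
then we could push an innermost one to the other side of $S$. The new torus would
again miss $\beta$ and would meet $S$ in fewer curves. So the conclusion holds in
this case. We assume from now on that $Q$ meets $\beta$, and we construct an
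affine block.

We first find an $I$-bundle. Let $R$ be a parallel copy of $Q_+$, so that
$\partial R$ is a parallel copy $c'$ of all of $c$. View $R$ and $Q_-$ in the
same copy of $X$, and make them transverse. A circle of intersection bounds a
disk in one of them if and only if it does so in the other. We remove such
circles by surgeries on $Q_-$, as in the proof of
Proposition~\ref{prop:minimal}. An outermost inessential arc in $R$ would give a
bridge disk in $X'$, by Lemma~\ref{lem:gaps} i). An outermost inessential arc in
$Q_-$ would give a bridge disk in $X$, by Lemma~\ref{lem:gaps} ii). So every arc
of $R\cap Q_-$ is a spanning arc in both $R$ and $Q_-$.

It follows that if one boundary curve of an annulus of $Q_+$ or $Q_-$ meets
$\beta$, then so does the other. Since $Q$ is connected, every curve of $c$ meets
$\beta$. So every annulus contains a spanning arc of intersection, and there are
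no circles of intersection. The arcs cut $R$ and $Q_-$ into rectangles. Thus
$R\cup Q_-$ is an $I$-bundle over a graph, and its $\partial I$-bundle is the
4-valent graph $\Gamma=c'\cup\tau c$. A regular neighborhood $Y_0$ of $R\cup Q_-$
is an $I$-bundle over a surface. Its involution $\iota$ preserves both $c'$ and
$\tau c$.

We next recover $\beta$ from $\Gamma$. At every vertex of $\Gamma$, join each of
the two rays of $c'$ to the ray of $\tau c$ which follows it clockwise. Call the
resulting system of curves $\Gamma_1$, and define $\Gamma_2$ likewise with
counterclockwise in place of clockwise. Since $\iota$ reverses orientation, it
interchanges $\Gamma_1$ and $\Gamma_2$.

In $N_i$ a curve of $\Gamma_1$ zigzags in the direction of increasing $\theta$.
It goes up a spiral to the next vertical arc of $c'$, down that arc to the next
spiral, and so on. At a special foot, the two edges which leave $N_i$ are joined
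to each other. They run side by side to their next entry into $N$, so they form a
finger on a zigzag there, and this finger can be retracted. Hence every curve of
$\Gamma_1$ is isotopic to some $\beta_i$ with $k_i=|c\cap\beta_i|>0$. Such a
curve visits each of the $k_i$ vertical arcs once, so it follows $2k_i$ edges of
$\Gamma$. There are $k_im_i$ such curves, because a generic vertical arc of $N_i$
meets the spirals $k_im_i$ times.

Now draw $\Gamma_1$ and $\Gamma_2$ so that they cross once at the midpoint of
each edge of $\Gamma$ and nowhere else. Their complementary regions are a
quadrilateral around each vertex of $\Gamma$ and a copy of each complementary
region of $\Gamma$, with the same number of corners. No complementary region of
$\Gamma$ is a bigon, since a bigon pushed into $X'$ would give a bridge disk by
Lemma~\ref{lem:gaps} i). By the bigon criterion $\Gamma_1$ and $\Gamma_2$ are in
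minimal position. A curve of $\Gamma_1$ isotopic to $\beta_i$ crosses $\Gamma_2$
exactly $2k_i$ times, and $\Gamma_2$ consists of $k_jm_j$ copies of
$\iota\beta_j$ for each $j$. This is \eqref{eq:affine}.

It remains to enlarge $Y_0$ to a block. After an ambient isotopy of $Y_0$, the
curves $\beta_i$ with $k_i>0$ are curves of $\Gamma_1$ and the other curves of
$\beta$ miss $Y_0$. Let $V$ be an annulus in the frontier of $Y_0$, and suppose
that one curve of $\partial V$ is inessential in $S$. The other curve then bounds
a disk in $X$ and misses $\beta$, so it too is inessential. The disks which they
bound in $S$ miss $\Gamma$, because the curves of $c$ are essential. These disks
and $V$ bound a ball outside $Y_0$, and we extend the $I$-bundle across this
ball. Do this for every such $V$. Each component of the result is a block whose
surface $F$ is filled by $\Gamma_1\cup\Gamma_2$. So it is an affine block,
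contrary to hypothesis.
\end{proof}

\subsection{Hyperbolic twisted face-pairing manifolds}\label{sec:hyperbolic}

We use the following consequence of geometrization; see \cite{AFW}. A closed,
orientable, irreducible 3-manifold with no incompressible torus is either
hyperbolic or Seifert fibered over $S^2$ with at most three exceptional fibers.
We call manifolds of the second kind \emph{small Seifert manifolds}. Their first
homology groups are generated by two elements, and their first Betti numbers are
at most 1.

\begin{thm}\label{thm:convex}
Let $P$ be convex, and let $M=M(\epsilon,\mul)$ for any orientation-reversing
face-pairing $\epsilon$ and any multipliers. Then at least one of the following
holds.
\begin{enumerate}
\item[i)] $M$ is hyperbolic.
\item[ii)] $M$ is a small Seifert manifold, and the genera of the vertex links of
$P/\epsilon$ add up to at most 1.
\item[iii)] $H$ is obtained from an affine block by adding collars to its
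frontier.
\end{enumerate}
If $M$ contains an incompressible torus, then \textup{iii)} holds.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:model} the system $\beta$ is disk-busting and $(H,\beta)$ is
acylindrical. A handlebody contains no incompressible torus. So if $M$ contains
an incompressible torus, then Theorem~\ref{thm:torus} shows that there is an
affine block $Y$. Each annulus in the frontier of $Y$ is incompressible, and
hence boundary parallel. The region of parallelism does not contain $Y$, because
$F$ contains two curves with nonzero intersection number and so does not lie in
an annulus. This gives iii).

Otherwise $M$ is hyperbolic or is a small Seifert manifold, by
Theorem~\ref{thm:irreducible} and geometrization. Attaching 2-handles to $H$
along $\beta$ gives the complement $W$ of a neighborhood of the vertices in
$P/\epsilon$. By \eqref{eq:form} the group $H_1(W)$ is a quotient of $H_1(M)$,
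and $b_1(W)$ is at least the total genus of $\partial W$. So this genus is at
most 1 when $M$ is a small Seifert manifold.
\end{proof}

\begin{thm}\label{thm:hyperbolic}
Let $P$ be convex and not a tetrahedron, and let $\epsilon$ be any
orientation-reversing face-pairing on $P$. If every multiplier is at least 2,
then $M(\epsilon,\mul)$ contains no incompressible torus. If the multipliers have
a common factor greater than 1, then $M(\epsilon,\mul)$ is hyperbolic.
\end{thm}

\begin{proof}
Since $P$ has an even number of faces and is not a tetrahedron, $g\ge3$. Suppose
that all multipliers are at least 2 and that iii) of Theorem~\ref{thm:convex}
holds. Choose $i\in J$ with $k_i$ least. Then the sum in \eqref{eq:affine} has
exactly one nonzero term, and for this term $\Omega_{ij}=1$, $m_j=2$ and
$k_j=k_i$. The same reasoning applies to $j$. So $\beta_i$ and $\iota\beta_j$
meet once, and they meet none of the other curves which fill $F$. The component
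of $F$ containing them is therefore a torus with at most one hole. Either it is
all of $F$ or $F$ consists of two such components. Hence
$1-g=\chi(H)=\chi(F)/2\ge-1$, a contradiction. This gives the first assertion.

If a prime $p$ divides every multiplier, then \eqref{eq:form} shows that
$H_1(M;\bZ/p\bZ)$ has dimension $g\ge3$. So $M$ is not a small Seifert manifold,
and it is hyperbolic.
\end{proof}

\section{Examples}\label{sec:examples}

We conclude with examples which show that the hypotheses are needed and which
connect the theorems with links.

\begin{ex}\label{ex:signs}
Let $P$ have two faces, both digons, paired by reflection. Then $P$ is regular,
$H$ is a solid torus and $\beta$ consists of two longitudes. The twisted double
is $L(m_1+m_2,1)$. If we allow the multipliers $(1,-1)$ or $(2,-1)$, then we
obtain $S^2\times S^1$ or $S^3$. So Theorem~\ref{thm:regular} fails for twists in
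opposite directions.
\end{ex}

\begin{ex}\label{ex:dynkin}
Let $T$ be a tree with $g\ge2$ vertices, and let $\Sigma$ be a surface obtained
by plumbing annuli according to $T$. A 2-coloring of $T$ divides the cores into
two systems $A$ and $B$ of disjoint curves. Let $H=\Sigma\times[0,1]$, and let
\[
\beta=(A\times\{1\})\cup(B\times\{0\})\cup(\partial\Sigma\times\{1/2\}).
\]
Cut $H$ along the $g$ vertical disks which lie over cocores of the annuli. On the
boundary of the resulting ball, $\beta$ becomes a trivalent graph, namely a cycle
of length $2g$ with $g$ chords. Two chords are interlaced exactly when they are
adjacent in $T$. Since $T$ is connected, this graph is 3-connected. By Steinitz's
theorem it is dual to a convex polyhedron $P$ with $2g$ triangular faces, and
$(H,\beta)$ is the pair of a face-pairing on $P$.

The twisted double is a Dehn filling of the mapping torus of $\tau_A\tau_B$,
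where $\tau_A$ and $\tau_B$ are multitwists of $\Sigma$ in the same direction.
Let all multipliers be 1. By Thurston's construction \cite{Th}, \cite{Le}, the
map $\tau_A\tau_B$ is freely isotopic to a periodic map if $T$ is a finite Dynkin
diagram, and it has a power which is a multitwist if $T$ is an affine Dynkin
diagram. So $M$ is Seifert fibered in the first case and is a graph manifold in
the second. Hence infinitely many convex polyhedra give manifolds which are not
hyperbolic.

When $g=2$ we have the tetrahedron of the introduction. If the two cores have
multipliers $m$ and $m'$, then \eqref{eq:affine} has a positive solution exactly
when $mm'=4$. Taking all three multipliers equal to 2 gives a graph manifold. So
the tetrahedron must be excluded from Theorem~\ref{thm:hyperbolic}.
\end{ex}

\begin{ex}\label{ex:alternating}
Consider a connected diagram of a link in $S^3$. Let $H$ be the exterior of its
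black checkerboard surface, and let $\beta$ have one curve encircling the band at
each crossing. The branched double cover of the link consists of two copies of
$H$, glued by the involution of $\partial H$ which interchanges the two sides of
the surface. If the bands were flat, then this involution would extend over $H$
as a reflection. Each half twist changes it by a Dehn twist along a curve of
$\beta$, and these twists have the same direction exactly when the diagram is
alternating. So the branched double cover of an alternating link is a twisted
double with all multipliers 1.

The white regions cut $H$ into two balls, on each of which $\beta$ traces the
white Tait graph. If the diagram is reduced and prime, then this graph has no
loop and no cut vertex, and the proof of Lemma~\ref{lem:model} shows that $\beta$
is disk-busting. Theorem~\ref{thm:irreducible} then says that the branched double
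cover is irreducible. This is the branched cover form of Menasco's theorem
\cite{Me}. Two-bridge links show that the splitting $H\cup H'$ can have
arbitrarily large genus when $M$ is a lens space.
\end{ex}

\begin{ex}\label{ex:symmetric}
Let $T$ be a nonempty tangle of arcs in a ball whose punctured boundary sphere is
incompressible in the complement of $T$. Doubling gives a link $L\subseteq S^3$
with a mirror symmetry. Let $X$ be the exterior of $T$, and let $\beta$ consist
of one meridian for each arc. Then $\beta$ is disk-busting. The untwisted double
of $X$ is 0-surgery on $L$, and the twisted double is surgery on $L$ with
coefficients $m_1,\dots,m_n$, up to a common sign. So every positive integer
surgery on $L$ is irreducible, and none is $S^3$ unless $T$ is a single unknotted
arc.
\end{ex}

\end{document}
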